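\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,paralist,a4wide}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\CD}{\mathit{CD}}
\newcommand{\LB}{\mathit{LB}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Online Colored Bin Packing with Small Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colored Bin Packing forbids two consecutive items of a bin to have the same
color. For items of size zero the optimal online ratio is $1.5$, or $1$ if
there are only two colors. For items of size at most $1/d$, the best known
ratios tend to $2.5$ and $2$, respectively, as $d$ grows.

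We determine the limit of the optimal asymptotic ratio for every number of
colors, with and without randomization. Our main result is a randomized
algorithm whose ratio approaches $\rho_3\approx1.9312$ for any number of
colors and $\rho_2=1+1/(3-2\ln2)\approx1.6197$ for two colors, together with
matching lower bounds. For deterministic algorithms we prove lower bounds of
$2.5$ and $2$ for every $d$, which are tight in the limit. The gap is caused
by exponentially long inputs: randomness can be replaced by an additive term
logarithmic in the number of items.
\end{abstract}

\section{Introduction}

An input of \textit{Online Colored Bin Packing} is a sequence of items, each
with a size in $[0,1]$ and one of $c\ge2$ colors. Every item must be put on
top of some bin before the next one is revealed. A bin holds total size at
most $1$, and an item may not lie directly on an item of its own color. The
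number of bins is compared with that of the best packing which respects the
order of the input. The case $c=2$ is called \textit{Black and White Bin
Packing}. We study the \textit{parametric case}, in which all sizes are at
most $1/d$ for a real $d\ge2$.

\medskip
\textbf{Previous results.}
For two colors, the algorithm Pseudo of Balogh et al.~\cite{balogh} is optimal
on zero-size items and $(1+d/(d-1))$-competitive in the parametric case. Chen
et al.~\cite{chen} obtained the ratio $8/3$ for $d=2$.

For more colors, B\"ohm, Sgall and Vesel\'y~\cite{bsv} designed Balancing Any
Fit (BAF). It packs zero-size items into $\lceil1.5\cdot\OPT\rceil$ bins,
which they proved optimal. Its extension Pseudo-BAF is $3.5$-competitive in
general and asymptotically $(1.5+d/(d-1))$-competitive in the parametric
case; see also the journal version~\cite{journal}.

The deterministic lower bounds of $2$ for two colors, due to D\'osa and
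Epstein~\cite{de}, and of $2.5$ for three colors~\cite{bsv} use items of size
close to $1$. To our knowledge, for $d\to\infty$ the optimal ratio was only
known to lie in $[1,2]$ for two colors and in $[1.5,2.5]$ for more colors,
and no randomized algorithm was known to do better.

\medskip
\textbf{Our results.}
We close both gaps. The limits of the optimal asymptotic ratios for
$d\to\infty$ are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & previous upper bound & deterministic & randomized\\\hline
$c=2$ & $2$ & $2$ & $\rho_2\approx1.6197$\\
$c\ge3$ & $2.5$ & $2.5$ & $\rho_3\approx1.9312$
\end{tabular}
\end{center}
Here $\rho_2=1+1/(3-2\ln2)$, and $\rho_3$ is the root in $(1.5,2)$ of
\[
\frac{2-\rho}{3(\rho-1)}+\frac23\ln\frac{4(\rho-1)}{2\rho-3}=1 .
\]
The deterministic lower bounds (Section~\ref{sec:det}) and the randomized
ones (Section~\ref{sec:lb}) hold for every $d$. The matching randomized
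algorithm is in Section~\ref{sec:ub}; the value of $d$ that it needs for a
given accuracy does not depend on $c$. In Section~\ref{sec:short} we reach
$\rho_2$ and $\rho_3$ deterministically, with an additive term logarithmic in
the length of the input. We do not improve the bounds for items of arbitrary
size.

\medskip
\textbf{Related work.}
Pseudo bins that are cut into real bins by Next Fit come from~\cite{balogh}.
The current discrepancy, and the idea of keeping one invariant for single
colors and another for pairs of colors, come from the analysis of
BAF~\cite{bsv}. Our Claims~\ref{cl:colors} and~\ref{cl:final} adapt that
analysis. Adaptive inputs with exponentially separated sizes are a common
tool, used for this problem in~\cite{de}. Spreading small items randomly over
a moving window of bins resembles the work of Azar et al.~\cite{small} on
vector packing. Harmonic sums like the one in our randomized lower bound
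appear for vector packing~\cite{duality} and preemptive
scheduling~\cite{cvw}.

\section{Preliminaries and Offline Optimum}

\textbf{Definitions and notation.}
We write $\OPT$ for the offline optimum without reordering. An algorithm is
\textit{asymptotically $r$-competitive} if
$\Ex[\ALG]\le r\cdot\OPT+o(\OPT)$ for every input, where the input is fixed
before any random choices. The color of a bin is that of its top item, and an
\textit{$x$-bin} is a bin of color $x$. An empty bin is a non-$x$-bin for
every $x$. We write $a^+=\max\{a,0\}$.

Put $\omega=1$ if $c=2$ and $\omega=1.5$ if $c\ge3$. For $\omega<r<2$ define
$z_r(\beta)=\min\{2(r-1),\,r-\omega+\omega\beta\}$ and
\begin{equation}\label{eq:J}
J(r)=\int_0^1\frac{\mathrm{d}\beta}{z_r(\beta)}
=\frac{2-r}{2\omega(r-1)}+\frac1\omega\ln\frac{2(r-1)}{r-\omega}.
\end{equation}
The function $J$ is strictly decreasing. Let $\rho$ be the root of
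$J(\rho)=1$. Then $\rho=\rho_2\in(1.61,1.62)$ for two colors and
$\rho=\rho_3\in(1.93,1.94)$ otherwise.

\medskip
\textbf{Bounds on the offline optimum.}
Let $\LB_1$ be the total size of the items. The \textit{discrepancy} of a
color $x$ on an interval of the input is the number of $x$-items in it minus
the number of other items. Let $\LB_2$ be the maximum discrepancy over all
colors and intervals. Then $\OPT\ge\max\{\LB_1,\LB_2\}$~\cite{bsv,de}.

Our hard inputs are built from two kinds of \textit{bursts of width $j$}.
\begin{compactitem}
\item A \textit{plain burst} consists of $j$ black \textit{main items}
followed by $j$ white items of size zero.
\item A \textit{mixing burst} starts with a \textit{prefix} of zero-size
triples (black, white, red). It ends with $j$ \textit{main items}, all having
the same one of these three colors.
\end{compactitem}

\begin{lemma}\label{l:offline}
Let an input consist of plain bursts followed by mixing bursts, where either
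part may be missing. Suppose that all widths are at most $k$, every prefix
has more than $k$ triples, all sizes are at most $\eps$, and
$\LB_1\le k(1-\eps)$. Then $\OPT\le k+1$.
\end{lemma}

\begin{proof}
We use $k$ bins for the main items and one extra bin. Before the main items
of a burst arrive, we make sure that none of the $k$ bins has their
color~$x$.

In a plain burst we put the white items on the main items, so no bin is black
afterwards. In a mixing burst we pick a color $y\ne x$ among the three and
put the $y$-item of the $i$-th triple into the $i$-th $x$-bin among the $k$
bins. The rest of the prefix has no two equal neighbors, starts with a
non-red item and ends with a red one. It goes into the extra bin.

The main items can now go into any distinct bins among the $k$. Pad their
sizes with zeros to $k$ numbers, and give larger numbers to bins of lower
level. This preserves the property that any two levels differ by at most
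$\eps$. Hence no level exceeds $\LB_1/k+\eps\le1$.
\end{proof}

\section{Deterministic Algorithms for Small Items}\label{sec:det}

Fewer than $\omega n$ bins cannot absorb every burst of width $n$. The
adversary puts almost all the size of a burst on the first item that escapes
from such a set of bins, so these bins stay nearly empty.

\begin{theorem}\label{t:det}
For every $d$, no deterministic online algorithm for items of size at most
$1/d$ has an asymptotic competitive ratio below $\omega+1$. This is $2$ for
two colors and $2.5$ for at least three colors.
\end{theorem}

\begin{proof}
Let $n\ge\max\{d,6\}$ be even and let $\eps=1/n$. Let $F$ consist of the
first $\omega n-1$ bins that the algorithm opens. The adversary sends bursts
of width $n$. They are plain if $c=2$, and mixing with $n+1$ triples
otherwise.

Just before the main items of a burst, call the bins of $F$ that are already
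open \textit{old}. In a mixing burst, the main items get a most frequent
color among the old bins. For both kinds of bursts, fewer than $n$ old bins
differ in color from the main items. Thus some main item goes into a bin that
is not old, and we \textit{mark} the first such item. The $i$-th main item
has size $\eps^{n+1-i}$ if no earlier item of the burst is marked, and size
zero otherwise. The unmarked items then form at most an $\eps$-fraction of
the size of the burst.

Every burst has total size between $\eps^n$ and $2\eps$. The adversary stops
after the first burst that makes $\LB_1\ge n-2$. Then $\LB_1\le n-1$, and
$n\le\OPT\le n+1$ by Lemma~\ref{l:offline}.

The unmarked items have total size at most $1$. A marked item that goes into
$F$ opens a new bin, so such items have total size at most
$\eps\omega n\le1.5$. Therefore size at least $n-4.5>0$ lies outside $F$. All
bins of $F$ are then open, and $\ALG\ge(\omega+1)n-6$.
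\end{proof}

Pseudo and Pseudo-BAF have ratio $\omega+d/(d-1)$, so they are optimal among
deterministic algorithms in the limit $d\to\infty$.

\section{Randomized Algorithms for Small Items}

\subsection{Lower Bound on Competitiveness of Any Randomized Algorithm}
\label{sec:lb}

While only two colors alternate, the algorithm cannot afford many bins,
because half of them share a color. Later, wide bursts force it to keep
adding items to these early bins.

\begin{theorem}\label{t:lb}
For every $d$, no randomized online algorithm for items of size at most $1/d$
has an asymptotic competitive ratio below $\rho$. This holds even on inputs
with $\Oh(\OPT^3)$ items.
\end{theorem}

\begin{proof}
Consider an asymptotically $r$-competitive algorithm and a large integer $n$.
Let $\lambda=2(\rho-1)/(\rho-\omega)$, so $1<\lambda<5$. The \textit{opening}
consists of $n^2$ pairs, each a black item of size $1/n$ followed by a white
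item of size zero. Let $F$ be the set of bins used for the opening, and let
$f=\Ex|F|$.

First let the opening be followed by $n$ zero-size items of one color, black
or white with equal probability. Then $\OPT\le n+1$. Indeed, for black we
pack $n$ pairs into each bin. For white we put the first and the last item of
the opening into a separate bin and pair each remaining white item with the
next black one. The algorithm uses at least $f/2+n$ bins in expectation, so
\begin{equation}\label{eq:f}
f\le2(r-1)n+o(n).
\end{equation}

Now let the opening be followed instead by phases
$j=n+1,\dots,\lfloor\lambda n\rfloor$. Phase $j$ consists of $n$ bursts of
width $j$ with main items of size $1/(nj)$. For $c=2$ the bursts are plain.
Otherwise they are mixing with $6n+1$ triples, and the color of the main
items is chosen uniformly and independently for each burst. After phase $j$
we have $\LB_1=j$, and Lemma~\ref{l:offline} with $\eps=1/n$ and $k=j+6$
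gives $\OPT\le j+7$. Thus throughout phase $j$ the expected number of open
bins outside $F$ is at most $rj-f+o(n)$.

Consider a burst of phase $j$. Let $G$ and $G'$ count the open bins outside
$F$ before and after its main items. In expectation, at most $\Ex[G]/\omega$
of the former differ in color from the main items. So the expected number of
main items packed outside $F$ is at most $\Ex[G]/\omega+\Ex[G'-G]$. Over all
bursts, the terms $\Ex[G'-G]$ sum to $\Oh(n)$ and account for total size
$o(1)$. The bins of $F$ hold size at most $|F|$, hence
\[
f\ge n+\sum_{j=n+1}^{\lfloor\lambda n\rfloor}
\Bigl(1-\frac{rj-f}{\omega j}\Bigr)-o(n)
=n-\Bigl(\frac r\omega-1\Bigr)(\lambda-1)n+\frac{\ln\lambda}{\omega}f-o(n).
\]
By~\eqref{eq:J}, $1-(\ln\lambda)/\omega=(2-\rho)/(2\omega(\rho-1))>0$. We may
therefore substitute~\eqref{eq:f}, and for $n\to\infty$ we obtain
\[
\frac{(r-1)(2-\rho)}{\omega(\rho-1)}+\frac{(r-\omega)(\lambda-1)}{\omega}\ge1 .
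\]
The left-hand side is strictly increasing in $r$ and equals $1$ at $r=\rho$.
So $r\ge\rho$.
\end{proof}

\subsection{Optimal Algorithm for Small Items}\label{sec:ub}

\begin{theorem}\label{t:ub}
For every $\zeta>0$ there are $d$ and a randomized online algorithm such that
\[
\Ex[\ALG]\le(\rho+\zeta)\OPT+\Oh(c)
\]
for all inputs with sizes at most $1/d$. Both $d$ and the hidden constant
depend only on $\zeta$.
\end{theorem}

We call the algorithm \textit{Spreading Fit}. It keeps about $\rho\cdot\OPT$
\textit{pseudo bins}, which obey the color constraint but have unbounded
capacity. Each of them is cut into real bins by Next Fit, and our aim is that
few of them need a second real bin. Until the proof of the theorem itself,
``bin'' means pseudo bin.

Items of one color are grouped into batches of constant length $K$, and each
batch is spread randomly over $K$ bins. We first give rules for choosing
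these bins that keep the colors under control. Next we describe the sets of
$K$ bins that keep the sizes under control. Finally we show that both goals
can be met for all but $\Oh(\OPT+c)$ batches. These exceptions are harmless,
since the items are small.

\medskip
\textbf{Parameters.}
Fix rationals $r\in(\rho,2)$ and $0<\gamma\le(2-r)/1000$, and write $z=z_r$.
Let $\kappa=1$ if $c=2$ and $\kappa=1/2$ otherwise. Let $q=(2-r)/\omega$, so
$q\le\kappa$. Since $J(r)<1$, there is an even $K$ such that $qK$ is an
integer and
\[
\mu:=\sum_{i=0}^{K-1}\frac1{Kz(i/K)}<1 .
\]
Let $\eta=(1-\mu)/(6K)$, and assume that all sizes are at most $\eps\le\eta$.
Hidden constants below depend only on $r$ and $\gamma$.

Each item has a \textit{type} that determines its color. In this section the
type is simply the color. Let $t$ be the number of types seen so far. Fix
integers $n_0<n_1<\cdots$ with $1+\gamma\le n_{i+1}/n_i\le1+2\gamma$ such
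that $rn_i$, $\omega n_i/K$ and $\gamma n_i/(2K)$ are integers. When an item
arrives, we set $n$ to the least $n_i$ for which, with $m=\gamma n$, the
input including this item satisfies
\begin{equation}\label{eq:n}
\LB_1\le n,\qquad \LB_2+tK\le n-20m,\qquad 100tK^2\le m .
\end{equation}
We keep $M=rn$ bins, adding empty ones when $n$ grows.

\medskip
\textbf{Batches.}
The items of each type are divided, in order of arrival, into
\textit{batches} of $K$ items. When the first item of a batch of color $y$
arrives, we \textit{put the batch on} $K$ non-$y$-bins. We order these bins
uniformly at random, and the $i$-th item of the batch will go into the $i$-th
bin. All $K$ bins count as $y$-bins at once, and all of them are
\textit{busy} until the batch is complete. A batch is never put on a busy
bin, so the packing is valid. At most $tK$ bins are busy at any time. The
random orders will have no influence on the choice of the sets of bins.

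Let $N_x$ be the number of $x$-bins. The \textit{current discrepancy} $\CD_x$
is initially $0$. It grows by $K$ when an $x$-batch starts, and it becomes
$(\CD_x-K)^+$ when any other batch starts. So $\CD_x$ is the largest
discrepancy of $x$ on a suffix of the sequence in which each batch appears in
full at the time of its first item. In any interval of the real input, the
number of items of a type differs by less than $K$ from $K$ times the number
of its batches starting there. By~\eqref{eq:n},
\begin{equation}\label{eq:cd}
\CD_x\le\LB_2+tK\le n-20m .
\end{equation}

\medskip
\textbf{Controlling the colors.}
Let $E=(r-1)n+5m$ and $X=M-2E=(2-r)n-10m$. The \textit{excess} of a color $x$
is $e_x=N_x-\CD_x$. For a pair of distinct colors $b,w$ write
$A=\CD_b+\CD_w$ and $U=M-N_b-N_w$. The \textit{slack} of the pair is
\begin{equation}\label{eq:s}
s_{bw}=2E-N_b-N_w+\kappa A=U+\kappa A-X .
\end{equation}
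Since $\kappa\le1$, we have
\begin{equation}\label{eq:ee}
e_b+e_w\le2E-s_{bw}.
\end{equation}
A $y$-batch has the following effects.
\begin{compactitem}
\item It leaves $e_y$ unchanged and changes any other $e_x$ by at most $K$.
It does not raise $e_x$ if it is put on $x$-bins only, and it does not lower
$e_x$ if it uses no $x$-bin.
\item It lowers $s_{bw}$ by at most $K$, and not at all if it is put on
$b$-bins and $w$-bins only. Indeed, if $y\in\{b,w\}$, then $A$ does not
decrease. Otherwise $\kappa=1/2$, so $\kappa A$ decreases by at most $K$.
\end{compactitem}
A color $x$ is \textit{critical} if $e_x>E$, and a pair is \textit{tight} if
its slack is below $2m$. The algorithm will obey two rules.
\begin{compactitem}
\item[(R1)] If $x$ is critical, a batch of another color is put on $x$-bins
only.
\item[(R2)] If $s_{bw}<m$, the batch is put on $b$-bins and $w$-bins only.
\end{compactitem}

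\begin{claim}\label{cl:colors}
As long as the rules are obeyed, the following holds.
\begin{compactenum}[(i)]
\item Every excess is at most $E+K$, every slack is nonnegative, and at most
one color is critical.
\item If $x$ is critical or belongs to a tight pair, then
$N_x\ge\max\{0.6n,\,(r-\omega)n+2m\}$.
\item If $c\ge3$, a tight pair has $U<0.07n$. For any $c$, at most one pair
is tight, and a tight pair contains the critical color if there is one.
\end{compactenum}
\end{claim}

\begin{proof}
The two inequalities in (i) hold initially. Each batch preserves them by the
rules and the effects above, and so does an increase of $n$. By~\eqref{eq:ee},
two colors cannot both be critical.

For a critical color, (ii) follows from $N_x>E$. For a tight pair,
\eqref{eq:s} and $N_b\le E+K+A$ give
\[
N_w\ge E-K-s_{bw}-(1-\kappa)A .
\]
If $c=2$, this is at least $(r-1)n+2m>0.6n$. If $c\ge3$, then
$(1-\kappa)A=\kappa A\le X+s_{bw}$, so $N_w\ge E-X-5m>(2r-3)n>0.86n$. This
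proves (ii).

For $c\ge3$, a tight pair has $U<X+2m<0.07n$. By (ii), no color outside it is
critical or lies in a tight pair. For $c=2$, part (iii) is trivial.
\end{proof}

\medskip
\textbf{Controlling the sizes.}
Let $\sigma=\eta m/(2K)$. The input is divided into \textit{rounds}. A new
round starts with every item that changes $n$, and also after the items of
the current round reach total size $\sigma/2$. So a round has total size at
most $\sigma$, and there are $\Oh(1)$ rounds for each value of $n$.

Each bin has a \textit{load}, initially zero. At the start of a round we rank
the bins $1,\dots,M$ by nonincreasing load, and the ranks stay fixed during
the round. A set of $K$ bins is \textit{good} if, for each $i=0,\dots,K-1$,
at most $i$ of its bins have rank at most $z(i/K)n$. A bin is \textit{tired}
if its load has grown by more than $\eta$ in the current round.

A batch is \textit{regular} if it is put on a good set without tired bins and
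is completed in the round in which it started. On completion, a regular batch
adds $1/K$ of its total size to the load of each of its bins. Loads change in
no other way. In particular, a load grows by at most $\eta+\eps\le2\eta$ in a
round, and at most $\sigma/\eta=m/(2K)$ bins are tired.

\begin{claim}\label{cl:load}
No load ever exceeds $\tau:=(1+\mu)/2<1$.
\end{claim}

\begin{proof}
Let $\tau_K=0$ and $\tau_i=\tau_{i+1}+1/(Kz(i/K))+3\eta$ for $i=K-1,\dots,0$.
Then $\tau_0=\tau$. Let $V\le n$ be the total load, and let $H_i$ be the sum
of $(\ell-\tau_i)^+$ over the loads $\ell$ of all bins. We show by induction
that $H_i\le iV/K$ for all $i$ at the end of each round. The case $i=0$ is
the claim, and the case $i=K$ is trivial.

Fix $i<K$ and consider the start of a round. If $H_i\le iV/K-\sigma$, the
inequality survives the round. Otherwise the induction hypothesis for $i+1$
gives $H_{i+1}-H_i\le n/K+\sigma$. Only a bin with load above $\tau_i-2\eta$
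can exceed $\tau_i$ during the round, and each such bin contributes at least
$1/(Kz(i/K))+\eta$ to $H_{i+1}-H_i$. As $\sigma\le\eta z(i/K)n$, there are at
most $z(i/K)n$ such bins, and they occupy the first ranks. A good set
contains at most $i$ of them. Hence $H_i$ grows by at most $i/K$ times the
growth of $V$.
\end{proof}

\medskip
\textbf{The algorithm.}
At the start of a round, split the $\omega n$ bins of rank above
$(r-\omega)n$ into $K$ equal groups of consecutive ranks. Partition these
bins into \textit{columns}, each with one bin from every group. Every column
is good. The \textit{tail} $T$ is the set of bins of rank above $2(r-1)n$. It
has $(2-r)n=X+10m$ bins, exactly $qK$ from each column.

A set of bins is \textit{pure} if all its bins are nonempty and have the same
color. A round consists of stages, and each stage works with a family $\F$ of
disjoint good sets. Let $P_x$ be the number of $x$-bins in pure members of
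$\F$, and let $g_x=P_x-\CD_x$. There are two basic ways to place a $y$-batch.
\begin{compactitem}
\item To \textit{cover}, put the batch on a pure member of a color other than
$y$ that has no busy or tired bin. The member stays pure. Fewer than $m/K$
bins are busy or tired, so among any $m/K$ members there is one without such
bins. In particular, we can cover a member of color $x\ne y$ whenever
$P_x\ge m$.
\item To \textit{purify}, choose $K$ impure members without busy bins. They
exist whenever at least $m$ bins lie in impure members. Each contains a
non-$y$-bin. Put the batch on all non-$y$-bins of the first member and on as
many non-$y$-bins of the others as needed. The first member becomes pure.
\end{compactitem}
A batch placed by covering is regular if it is completed within the round.

We want to make almost all columns pure and then keep covering them.
Purifying may consume slack, so while some pair is tight we wait and use
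temporary good sets instead.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Spreading Fit, one round:}
\begin{compactenum}
\item Rank the bins and form the columns.
\item While at least $m$ bins lie in impure columns:
\begin{compactenum}
\item if some pair is tight, run a \textit{waiting stage};
\item run a \textit{building stage}.
\end{compactenum}
\item Run the \textit{final stage}.
\end{compactenum}
The end of the round interrupts whichever stage is running.
}}
\end{center}

We define and analyze the stages one at a time. A stage is \textit{sound} if
all its steps are possible and obey (R1) and (R2), the columns that are pure
at its start stay pure, and all but $\Oh(n)$ of its batches are placed by
covering. We argue by induction over the batches, so Claim~\ref{cl:colors} is
available before each of them.

\medskip
\textbf{Building stage.}
Here $\F$ is the family of all columns. If no color other than that of the
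batch is critical, we purify. Otherwise the batch is \textit{forced} onto the
critical color $x$. We cover a column of color $x$ if $P_x\ge m$, and
otherwise use $K$ non-busy $x$-bins outside the pure columns. The stage ends
after $m/(2K)$ purifications, or as soon as fewer than $m$ bins lie in impure
columns.

\begin{claim}\label{cl:build}
A building stage that starts with no tight pair is sound.
\end{claim}

\begin{proof}
The steps are possible by Claim~\ref{cl:colors}(ii). They obey (R1) and keep
pure columns pure. A batch forced onto $x$ does not lower the slack of a pair
containing $x$. It leaves every other pair with slack at least $E-K-X>2m$.
The purifications lower a slack by at most $m/2$ in total. Hence all slacks
stay at least $3m/2$, and (R2) requires nothing.

It remains to bound the number of forced batches. Let $x$ be the first color
that is critical during the stage. From then on, $e_x$ is lowered only by
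purifications and by batches forced onto $x$, and the latter leave
$e_x>E-K$. So $e_x>E-K-m/2$ for the rest of the stage, and by~\eqref{eq:ee}
no other color becomes critical. Thus every forced batch lowers $N_x$ by $K$,
while only purifications raise $N_x$. There are at most $(M+m/2)/K$ forced
batches.
\end{proof}

\medskip
\textbf{Waiting stage.}
Let $\{b,w\}$ be the tight pair. The stage lasts as long as this pair is
tight. Let $U_0$ be the value of $U$ at its start, and let
$A^*=(X+2m-U_0)/\kappa$. Note that
\begin{equation}\label{eq:A}
A^*+6m\le(2-r)n/\kappa,
\end{equation}
which is below $0.39n$ for $c=2$ and below $0.14n$ for $c\ge3$.

The family $\F$ will have at least $A^*+5m$ bins, all initially of color $b$
or $w$. It contains the pure columns of these two colors; let them have $p$
bins in total. If $p<A^*+5m$, we add the least sufficient number of
\textit{special sets}, with $f\le A^*+6m-p$ bins in total. They are formed
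from \textit{available} bins, which are the $b$-bins and $w$-bins outside
pure columns.

Each special set takes $\kappa K$ available bins from the tail. There are
enough of them: if the other pure columns have $p'$ bins, then the number of
available bins in $T$ is at least
\[
|T|-q(p+p')-(U_0-p')\ge X+10m-U_0-\kappa p=\kappa(A^*-p)+8m\ge\kappa f .
\]
For $c=2$ this completes the special sets, and they are clearly good. For
$c\ge3$, each of them also takes $K/2$ available bins outside $T$ of rank
above $(r-3/4)n$. At least $0.68n$ bins outside $T$ have such a rank, and at
most $p+U_0\le0.21n$ of them are unavailable, so again there are enough.
These sets are good because $z(1/2)\le r-3/4$ and $z\le2(r-1)$.

A $y$-batch is placed as follows. If $y\in\{b,w\}$ and at least $m$ bins lie
in impure members of $\F$, we purify. Otherwise we choose
$x\in\{b,w\}\setminus\{y\}$, critical if possible. If $P_x\ge m$, we cover a
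member of color $x$. If not, we \textit{spill}: we use $K$ non-busy $x$-bins
that lie in no member of $\F$.

\begin{claim}\label{cl:wait}
A waiting stage is sound. Unless it is interrupted, it ends with no tight
pair.
\end{claim}

\begin{proof}
At a spill, fewer than $m+0.39n$ of the $x$-bins lie in members of $\F$
by~\eqref{eq:A}, while $N_x\ge0.6n$. So the spill is possible. Impure members
only ever contain $b$-bins and $w$-bins, hence every batch is put on such
bins. By Claim~\ref{cl:colors}(iii), both rules are obeyed. The columns that
were pure at the start are touched only by covering. When the stage ends,
every color other than $b,w$ has at most $0.07n+K$ bins, so no other pair is
tight by Claim~\ref{cl:colors}(ii).

There are at most $M/K$ purifications. The value $U$ never decreases, and a
batch of a third color raises it by $K$, so there are at most $M/K$ such
batches. To count the spills with $y\in\{b,w\}$, consider
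\[
\Phi=(g_b-2m)^++(g_w-2m)^+ .
\]
Initially $\Phi\le M$. A purification or a batch of a third color raises
$\Phi$ by $\Oh(K^2)=\Oh(1)$. Covering by a batch of color $b$ or $w$ does not
raise it.

Suppose that a $b$-batch spills; the case of $w$ is symmetric. Fewer than $m$
bins lie in impure members, and at most $U-U_0$ bins of $\F$ have a third
color. The pair is tight, so~\eqref{eq:s} gives $A\le A^*-(U-U_0)$. Hence
\[
P_b+P_w\ge A^*+4m-(U-U_0)\ge A+4m .
\]
As $P_w<m$, we get $g_b\ge3m$. The spill lowers $g_b$ by $K$ and keeps
$g_w<m$, so it lowers $\Phi$ by $K$. Thus there are $\Oh(n)$ spills.
\end{proof}

\medskip
\textbf{Final stage.}
Now $\F$ consists of the columns that are pure at the start of the stage.
They have $P>\omega n-m$ bins. Before each batch, call two colors with the
largest values $P_x$ \textit{leading}, breaking ties arbitrarily. For a
$y$-batch we select a leading color $x$. If $y$ is leading, $x$ is the other
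one. Otherwise $x$ is the critical leading color if there is one, and else a
leading color with the larger $g_x$. Then we apply the first applicable case.
\begin{compactenum}
\item If $P_x\ge m$, cover a column of color $x$.
\item If $P-P_y\ge m$, cover any column of a color other than $y$.
\item Otherwise \textit{spill}: use $K$ non-busy non-$y$-bins outside the
members of $\F$.
\end{compactenum}
This is a variant of BAF on the columns. It starts from arbitrary colors, so
the invariants of BAF may fail. We show that their violation never grows and
that each spill reduces it.

\begin{claim}\label{cl:final}
The final stage is sound.
\end{claim}

\begin{proof}
By Claim~\ref{cl:colors}(i) and~\eqref{eq:cd}, there are at least $14m$
non-$y$-bins. At a spill fewer than $m$ of them lie in $\F$, so the spill is
possible. All members of $\F$ stay pure.

Let $\theta=P-n+5m$. Then $\theta>4m$, and $P<3\theta-13m$ if $c\ge3$. A
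critical color $u$ has $g_u>E-(M-P)=\theta$, so it is leading. As
$M-P<(r-\omega)n+m$, Claim~\ref{cl:colors}(ii) gives $P_u\ge m$ for every
color $u$ that is critical or lies in a tight pair. For $c\ge3$ it even gives
$P_u>0.09n$, so a tight pair is the leading pair by
Claim~\ref{cl:colors}(iii). Hence the first case applies whenever a rule
requires something, and both rules are obeyed.

To count the spills, let $\pi_{uv}=P_u+P_v-(\CD_u+\CD_v)/2$ and
\[
\Psi=\max\Bigl\{\theta+K,\ \max_ug_u,\ \max_{u\ne v}(\pi_{uv}-\theta+K)\Bigr\},
\]
where the last term is omitted for $c=2$. We have $0\le\Psi=\Oh(n)$. So it
suffices to show that no batch raises $\Psi$ and that a spill lowers it by at
least $K$. Primes denote values after the batch.

\textit{Pairs} (for $c\ge3$). Let $P_u\ge P_v$. Just as for slacks,
$\pi'_{uv}\le\pi_{uv}+K$, and $\pi'_{uv}\le\pi_{uv}$ if a column of color $u$
or $v$ is covered. The latter happens if $\{u,v\}$ is the leading pair and
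$P_v\ge m$. In all other cases, either $P_v<m$ or some third color has at
least $P_v$ bins in $\F$. Then $P_v\le(P-P_u)/2+m$, so
$\pi_{uv}\le(P+g_u)/2+m$ and
\begin{equation}\label{eq:pi}
\pi'_{uv}-\theta+K\le\frac{P+g_u}2+m+2K-\theta
\le\frac{\theta+g_u}2-5m\le\Psi-K .
\end{equation}

\textit{Single colors.} The value $g_y$ does not grow. Let $u\ne y$. If
$P_u\le\theta$, then $g'_u\le\theta$. So assume $P_u>\theta$, which makes $u$
leading. If $u=x$, a column of color $u$ is covered and $g'_u\le g_u$.
Otherwise the leading colors are $u$ and $x$, and $y$ is a third color. If
$g_x\ge\theta$, then
\[
g'_u\le g_u+K\le\pi_{ux}-g_x+K\le\Psi .
\]
If $g_x<\theta$, then $x$ is not critical, so $g_u\le g_x$ by the choice of
$x$, and $g'_u<\theta+K$. Thus $\Psi'\le\Psi$ for every batch.

\textit{Spills.} At a spill $P_y>P-m$, so $\Psi\ge g_y>\theta+14m$
by~\eqref{eq:cd}. The spill lowers $g_y$ by $K$. Every other color has
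$g'_u\le P_u<m$, and~\eqref{eq:pi} applies to every pair. Hence
$\Psi'\le\Psi-K$.
\end{proof}

It remains to combine the claims and pass to real bins.

\begin{proof}[Proof of Theorem~\ref{t:ub}]
By Claims~\ref{cl:build}--\ref{cl:final}, all stages are sound. Every
building stage of a round, except possibly the last, creates at least
$m/(2K)$ pure columns. So a round has $\Oh(1)$ stages. At most $t\le n$
batches are incomplete at its end, hence it has $\Oh(n)$ batches that are not
regular. There are $\Oh(1)$ rounds for each value of $n$, and these values
grow geometrically. From now on let $n$ be the final value. The batches that
are not regular then have total size $\Oh(\eps n)$.

Consider a pseudo bin with final load $\ell$. Let $Y$ and $Z$ be the total
sizes that it receives from regular and from other batches, respectively. The
sets of bins chosen by the algorithm depend only on the input. Thus $Y$ is a
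sum of independent variables in $[0,\eps]$, each being the size of a
uniformly random item of one batch. Its mean is $\ell\le\tau$ by
Claim~\ref{cl:load}, and its variance is at most $\eps\ell\le\eps$. Hence
$\Ex|Y-\ell|\le\sqrt\eps$.

Next Fit uses at most one real bin if $Y+Z\le1$, and at most $1+2(Y+Z)$ real
bins otherwise. In both cases it uses at most
\[
1+\frac{2(Y+Z-\tau)^+}{1-\tau}\le1+\frac{2(|Y-\ell|+Z)}{1-\tau}
\]
real bins. Summing over the $rn$ pseudo bins and using the minimality of $n$
in~\eqref{eq:n}, we get
\begin{equation}\label{eq:final}
\Ex[\ALG]\le\bigl(r+\Oh(\sqrt\eps)\bigr)n,\qquad
n\le\frac{1+2\gamma}{1-20\gamma}\max\{\LB_1,\LB_2\}+\Oh(t).
\end{equation}
Here $t\le c$. We choose $r$ close to $\rho$, then $\gamma$ small, and
finally $\eps=1/d$ small.
\end{proof}

\subsection{Deterministic Algorithm for Short Inputs}\label{sec:short}

Randomness was needed only because the items of a batch may differ in size.

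\begin{theorem}\label{t:short}
For every $\zeta>0$ there are $d$ and a deterministic online algorithm that
packs every input $L$ with $|L|\ge2$ items of size at most $1/d$ into at most
$(\rho+\zeta)\OPT+\Oh(c\log|L|)$ bins. The algorithm need not know $|L|$.
\end{theorem}

\begin{proof}
If the $i$-th item has size $a_i\le\eps$, round it up to the least number
$\eps(1+\gamma)^{-j}$, with an integer $j\ge0$, that is at least
$\max\{a_i,\eps/i^2\}$. This keeps $\LB_2$ unchanged and raises $\LB_1$ to at
most $(1+\gamma)(\LB_1+2\eps)$. Let the type of an item be its color together
with its rounded size, so $t=\Oh(c\log|L|)$. Run Spreading Fit on the rounded
items with fixed orders in place of the random ones. All items of a batch now
have the same size, so $Y=\ell$ in every pseudo bin. Hence~\eqref{eq:final}
holds for the rounded input without the expectation, and we choose the
parameters as before.
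\end{proof}

By Theorem~\ref{t:lb}, the constant $\rho$ is optimal here as well.
Theorem~\ref{t:short} also shows that, for a fixed number of colors and large
$d$, the bound of Theorem~\ref{t:det} requires inputs of length exponential
in $\OPT$.

\section*{Conclusions and Open Problems}

For at least three colors, the optimal deterministic ratio jumps from $1.5$
to $2.5$ when zero-size items are replaced by arbitrarily small ones, and
randomization lowers it to exactly $\rho_3$. For two colors the corresponding
values are $1$, $2$ and $\rho_2$.

Our bounds are tight only in the limit $d\to\infty$, and the value of $d$ in
Theorem~\ref{t:ub} is very large. For a fixed $d$, the optimal deterministic
ratio lies between $\omega+1$ and $\omega+1+1/(d-1)$. We do not know whether
it equals $\omega+1$ for some finite $d$. The optimal ratios for items of
arbitrary size also remain open.

\end{document}
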